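# Every nonzero generic degree is density-1-bounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every set that is not generically computable bounds, under uniform generic reducibility, a density-1 set that is not generically computable. This answers the central question of Cholak and Igusa. We deduce that $\mathcal P(\omega)/\mathrm{fin}$ embeds below every nonzero generic degree, so neither the uniform nor the nonuniform generic degrees have a minimal degree. We also show that no set with coarse computability bound less than 1 is half of a minimal pair, which answers a question of Hirschfeldt. Finally, we answer the other two questions of Cholak and Igusa.

## 1. Introduction

A set $D\subseteq\omega$ is *density-1* if $|D\cap[0,n)|/n\to1$. A *generic description* of a set $A$ is a restriction of its characteristic function $\chi_A$ to a density-1 set. The set $A$ is *generically computable* if it has a partial computable generic description. A *coarse description* of $A$ is a set that agrees with $A$ on a density-1 set. Writing $\overline\rho$ for upper density, the *coarse computability bound* [HJMS] of $A$ is
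$$\gamma(A)=1-\inf\{\overline\rho(A\triangle Y):Y\text{ computable}\}.$$

We identify partial functions with their graphs and finite objects with their codes. Following [JS], write $B\le_{ug}A$ if one enumeration operator maps every generic description of $A$ to a generic description of $B$. Write $B\le_{ng}A$ if the operator may depend on the description. These definitions agree with the partial-oracle definitions of [CI]; see [AHJ, §3]. They give the *uniform* and *nonuniform generic degrees*. In both structures, the zero degree consists of the generically computable sets.

Put
$$P_i=[2^i,2^{i+1}),\qquad R_c=\{2^c(2m+1):m\in\omega\},$$
$$\mathcal R(X)=\bigcup_{c\in X}R_c,\qquad \widetilde{\mathcal R}(X)=\bigcup_{i\in X}P_i,\qquad \mathcal E(X)=\widetilde{\mathcal R}(\mathcal R(X)).$$
The map $\mathcal E$ embeds the Turing degrees into both structures. A nonzero degree is *quasiminimal* if it bounds no $\mathcal E(X)$ with $X$ noncomputable. A set $A$ is *density-1-bounding* if some density-1 set $B\le_{ug}A$ is not generically computable.

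### Previous results

Igusa [I1] proved that $\mathcal E(X)$ and $\mathcal E(Y)$ never form a minimal pair, and that every nonzero uniform degree that is not quasiminimal is density-1-bounding. In [I2] he proved that the uniform degrees of density-1 sets are densely ordered, and asked whether every nonzero degree is density-1-bounding.

This is Question 1 of Cholak and Igusa [CI]. They proved that $A$ is density-1-bounding in each of these cases:

- $A$ is weakly 1-random;
- $A=\widetilde{\mathcal R}(X)$ for a noncomputable $X$;
- $A$ has no left-c.e. coarse description, or satisfies the analogous condition for another $\emptyset'$-effective basis theorem.

They showed that such conditions do not cover all sets. They also proved that 1-random sets and 1-generic sets are quasiminimal in the uniform degrees.

Since then, Astor, Hirschfeldt and Jockusch [AHJ] have shown that nontrivial upper cones are null. Hirschfeldt [H] constructed a minimal pair of generic degrees and asked whether every nonzero degree is half of a minimal pair. Royer (see [R]) showed that the minimal pairs form a null class. Hirschfeldt [H] records both the density-1-bounding question and the existence of minimal generic degrees as open, and I know of no later solution.

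### New results

The main theorem removes all extra hypotheses from the density-1-bounding theorems of [I1, CI].

**Theorem A.** *If $A$ is not generically computable, then there is a density-1 set $B\le_{ug}A$ that is not generically computable.*

The witness can be chosen quasiminimal, and there are many such witnesses. Write $\subseteq^*$ for inclusion modulo finite sets.

**Theorem B.** *If $A$ is not generically computable, then there are density-1 sets $B_S\le_{ug}A$, for $S\subseteq\omega$, such that:*

1. *$B_\emptyset=\omega$, and $B_{S\cup T}$ is a join of $B_S$ and $B_T$ in both structures;*
2. *$S\subseteq^*T\iff B_S\le_{ug}B_T\iff B_S\le_{ng}B_T$;*
3. *if $S$ is infinite, then $B_S$ is quasiminimal in both structures.*

*In particular, there are no minimal uniform generic degrees and no minimal nonuniform generic degrees.*

The next theorem answers Hirschfeldt's question negatively. Igusa's theorem on minimal pairs is the case $A=\mathcal E(X)$, $C=\mathcal E(Y)$.

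**Theorem C.** *Suppose that $\gamma(A)<1$ and that $C$ is not generically computable. Then there is a density-1 set $B$, not generically computable, with $B\le_{ug}A$ and $B\le_{ug}C$.*

*Consequently, in either structure, each half of a minimal pair is quasiminimal and bounds no weakly 1-random set.*

Thus the sets that are half of any minimal pair form a null and meager class.

The first part of the next theorem answers Question 2 of [CI]. The second part shows that Theorem A has no uniform version.

**Theorem D.**

1. *There is a single Turing functional which, given any oracle $X$, enumerates a density-1 set, and this set has no c.e. density-1 subset unless $X$ is computable.*
2. *No single enumeration operator witnesses the reduction in Theorem A for every $A$ that is not generically computable.*

Question 3 of [CI] is answered in Section 8. The main new tool is Lemma 2.

## 2. Preliminaries

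For a nonempty finite set $Q$ and arbitrary sets $S,E$, put
$$\operatorname{gap}(S,Q)=\frac{|Q\setminus S|}{|Q|},\qquad \delta(E)=\limsup_i\frac{|E\cap P_i|}{2^i}.$$
The following facts are standard; compare [JS, I2, CI].

**Lemma 1.**

(a) *$\delta(E)/2\le\overline\rho(E)\le2\delta(E)$. Hence $D$ is density-1 iff $\operatorname{gap}(D,P_i)\to0$.*

(b) *$D$ is density-1 iff, for each $c$, $\operatorname{gap}(D,R_c\cap P_i)\to0$ as $i\to\infty$.*

(c) *A density-1 set is generically computable iff it has a c.e. density-1 subset.*

(d) *Let $\Gamma$ be an enumeration operator such that $\Gamma(f)$ is density-1 for every generic description $f$ of $A$. Then every $B\supseteq\Gamma(\chi_A)$ is density-1 and satisfies $B\le_{ug}A$.*

(e) *Let $B,C$ be density-1. If $C\subseteq^*B$, then $B\le_{ug}C$. The set $B\cap C$ is a join of $B$ and $C$ in both structures.*

*Proof.* (a) The first inequality holds because $P_i$ is half of $[0,2^{i+1})$. For the second, if $n\in P_i$ then
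$$|E\cap[0,n)|/n\le|E\cap[0,2^{i+1})|/2^i\le2\delta(E)+o(1).$$

(b) For $i>c$ we have $|R_c\cap P_i|=2^{i-c-1}$, so $\operatorname{gap}(D,R_c\cap P_i)\le2^{c+1}\operatorname{gap}(D,P_i)$. Conversely, for $i\ge k$,
$$\operatorname{gap}(D,P_i)\le2^{-k}+\sum_{c<k}\operatorname{gap}(D,R_c\cap P_i).$$

(c) Let $B$ be density-1. If $f$ is a generic description of $B$, then $f^{-1}(1)$ is a density-1 subset of $B$. Conversely, the constant function 1 on a density-1 subset of $B$ is a generic description of $B$.

(d) By monotonicity, $\Gamma(f)\subseteq\Gamma(\chi_A)\subseteq B$. Map $f$ to the constant function 1 on $\Gamma(f)$.

(e) For the first claim, apply (d) to $\Gamma(f)=f^{-1}(1)\setminus F$, where $F$ is the finite set $C\setminus B$. It follows that $B\cap C$ is always an upper bound of $B$ and $C$. It is least because generic descriptions $f,g$ of $B,C$ uniformly enumerate its density-1 subset $f^{-1}(1)\cap g^{-1}(1)$. ∎

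As usual, $W_e$ is the $e$th c.e. set and $W_{e,s}$ is its finite stage-$s$ approximation. All strings are binary. For a c.e. set $W$ of strings, let $\mathcal T(W)$ be the $\Pi^0_1$ class of sets with no prefix in $W$. For a partial $\{0,1\}$-valued function $f$, let
$$\operatorname{Inc}(f)=\{\sigma:\exists n<|\sigma|\ (n\in\operatorname{dom}f\text{ and }f(n)\ne\sigma(n))\}.$$
This enumeration operator is used in [CI, §5]. Note that $W\subseteq\operatorname{Inc}(\chi_A)$ iff $A\in\mathcal T(W)$.

## 3. The transfer lemma

Let $\mathcal L$ be a family of nonempty finite subsets of $\omega$. Say that $S$ is *large along* $\mathcal L$ if, for every $\varepsilon>0$, only finitely many $Q\in\mathcal L$ have $\operatorname{gap}(S,Q)>\varepsilon$.

Being density-1 is the same as being large along $\{P_i:i\in\omega\}$. The lemma transfers largeness along much less effective families to ordinary density. It also lets the family be chosen against the c.e. set that must be large along it.

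**Lemma 2.** *Let $(\mathcal L_e)_{e\in\omega}$ be uniformly $\Sigma^0_2$ families of nonempty finite sets, given by canonical indices. There is an enumeration operator $\Theta$ such that, for every set $S$:*

(a) *if $S$ is large along every $\mathcal L_e$, then $\Theta(S)$ is density-1;*

(b) *if $\Theta(S)$ has a c.e. density-1 subset, then there is an $e$ such that $W_e\subseteq S$ and $W_e$ is large along $\mathcal L_e$.*

The idea is to code each guess "$Q\in\mathcal L_e$" by a block containing many copies of each element of $Q$. When the guess is refuted, we fill in the block. However, we withhold one copy of each element to which the opposing c.e. set has already committed. This keeps those commitments binding at a negligible cost in density.

*Proof.* List the nonempty finite sets effectively and without repetition as $Q_0,Q_1,\dots$. Fix a computable $\{0,1\}$-valued function $h$ such that $Q_t\in\mathcal L_e$ iff $h(e,t,s)=1$ for almost all $s$. Let
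$$K_e=\{\langle t,u\rangle:(u=0\text{ or }h(e,t,u-1)=0)\text{ and }\forall s\ge u\ h(e,t,s)=1\}.$$
The sets $K_e$ are uniformly co-c.e., and $\langle t,u\rangle\mapsto Q_t$ is a bijection from $K_e$ onto $\mathcal L_e$.

*Blocks and cells.* For all $c$ and all $j=\langle t,u\rangle$, computably choose $i(c,j)>c$, strictly increasing in $j$, such that the *block*
$$J_{c,j}=R_c\cap P_{i(c,j)}$$
has at least $(j+1)|Q_t|$ elements. The blocks are pairwise disjoint and their union is computable. Computably partition $J_{c,j}$ into *cells* $J_{c,j,q}$, for $q\in Q_t$, whose sizes differ by at most one. Then
$$\frac1{2|Q_t|}\le\frac{|J_{c,j,q}|}{|J_{c,j}|}\le\frac2{|Q_t|}.\tag{1}$$

*The operator.* Let $c=\langle a,e\rangle$. If $j$ enters the complement of $K_e$ at stage $s$, then *cancel* $J_{c,j}$ at stage $s$, as follows. In each cell of $J_{c,j}$ that meets $W_{a,s}$, *mark* the least element of that cell lying in $W_{a,s}$. Then *release* all unmarked elements of $J_{c,j}$. Marked elements are never released.

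Let $U$ consist of all released numbers together with all numbers that lie in no block. Then $U$ is c.e., so
$$\Theta(S)=U\cup\bigcup\{J_{c,j,q}:J_{c,j,q}\text{ is a cell and }q\in S\}$$
defines an enumeration operator.

*Proof of (a).* Fix $c=\langle a,e\rangle$, and let $j=\langle t,u\rangle$. If $j\notin K_e$, then all but at most $|Q_t|$ elements of $J_{c,j}$ are released, so
$$\operatorname{gap}(\Theta(S),J_{c,j})\le1/(j+1).$$
If $j\in K_e$, then (1) gives
$$\operatorname{gap}(\Theta(S),J_{c,j})\le2\operatorname{gap}(S,Q_t).$$
Since $S$ is large along $\mathcal L_e$, these two bounds show that $\operatorname{gap}(\Theta(S),J_{c,j})\to0$ as $j\to\infty$. Every set $R_c\cap P_i$ that is not a block is contained in $U$. By Lemma 1(b), $\Theta(S)$ is density-1.

*Proof of (b).* Fix $a$ such that $W_a\subseteq\Theta(S)$ is density-1. For each $e$, put $c=\langle a,e\rangle$ and define
$$V_e=\{q:\exists j,s\ (W_{a,s}\text{ meets the cell }J_{c,j,q}\text{ and }J_{c,j}\text{ is not cancelled before stage }s)\}.$$
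The sets $V_e$ are uniformly c.e.

We claim that $V_e\subseteq S$. Let $j,s$ witness $q\in V_e$. The cell $J_{c,j,q}$ contains an element of $W_a\setminus U$: take its marked element if the block is eventually cancelled, and any of its elements in $W_a$ otherwise. This element lies in $\Theta(S)\setminus U$ and in no other cell. Hence $q\in S$.

We also claim that $V_e$ is large along $\mathcal L_e$. If $j=\langle t,u\rangle\in K_e$, then $J_{c,j}$ is never cancelled. So for each $q\in Q_t\setminus V_e$, the cell $J_{c,j,q}$ is disjoint from $W_a$. By (1),
$$\operatorname{gap}(V_e,Q_t)\le2\operatorname{gap}(W_a,J_{c,j}).$$
The right side tends to 0 as $j\to\infty$, by Lemma 1(b). This proves the claim.

Both claims hold for every $e$. By the recursion theorem, there is an $e$ with $W_e=V_e$. ∎

## 4. Proof of Theorem A

Suppose that $A$ is not generically computable.

**Case 1: $A$ has a $\Delta^0_2$ coarse description $X$.** For every $e$, let
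$$\mathcal L_e=\mathcal L=\{\chi_X{\upharpoonright}P_i:i\in\omega\},$$
where each restriction is viewed as a finite set of pairs. This family is $\Delta^0_2$. Let $\Theta$ be given by Lemma 2.

A partial function is large along $\mathcal L$ exactly when it is defined and equal to $\chi_X$ on a density-1 set. Every generic description of $A$ has this property. By Lemmas 2(a) and 1(d), the set $B=\Theta(\chi_A)$ is density-1 and $B\le_{ug}A$.

Suppose that $B$ is generically computable. By Lemmas 1(c) and 2(b), some c.e. set $W\subseteq\chi_A$ is large along $\mathcal L$. Then $W$ is a partial computable restriction of $\chi_A$ with density-1 domain, a contradiction.

**Case 2: $A$ has no $\Delta^0_2$ coarse description.** This case is known from [CI, §4], by Igusa's leftmost-path method [I1]. We include a short proof using Lemma 2.

Let $X_e$ be the leftmost member of $\mathcal T(W_e)$ if this class is nonempty, and let $X_e=\emptyset$ otherwise. The sets $X_e$ are uniformly $\emptyset'$-computable. Apply Lemma 2 to
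$$\mathcal L_e=\{\{\sigma\}:\sigma\prec X_e\}.$$

Let $f$ be a generic description of $A$. Since $X_e$ is not a coarse description of $A$, the function $f$ disagrees with $X_e$ somewhere on its domain. So almost all prefixes of $X_e$ lie in $\operatorname{Inc}(f)$, and $\operatorname{Inc}(f)$ is large along every $\mathcal L_e$. Hence $B=\Theta(\operatorname{Inc}(\chi_A))$ is density-1 and $B\le_{ug}A$.

If $B$ were generically computable, some $W_e\subseteq\operatorname{Inc}(\chi_A)$ would be large along $\mathcal L_e$. Then $A\in\mathcal T(W_e)$, so this class is nonempty and contains $X_e$. Thus $W_e$ is disjoint from every member of the infinite family $\mathcal L_e$, a contradiction. ∎

## 5. Proof of Theorem B

We alternate on long intervals between a density-1 set and $\omega$. This idea appears in Igusa's density theorem [I2] and in the construction of a quasiminimal degree in [JS].

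Take $B$ from Theorem A and put $Z=\omega\setminus B$. Every c.e. density-1 set has infinite intersection with $Z$, since otherwise deleting finitely many elements would give a c.e. density-1 subset of $B$.

List the enumeration operators as $\Gamma_0,\Gamma_1,\dots$. We choose $0=l_0<l_1<\cdots$ and put $I_n=[l_n,l_{n+1})$. Given $l_n$, choose $l_{n+1}$ so large that the following hold for every $e\le n$ and every $F\subseteq[0,l_n)$, where $F^+=F\cup[l_n,\infty)$.

(i) If $\Gamma_e(F^+)$ is density-1, then $\Gamma_e(F\cup I_n)$ meets $Z\cap I_n$.

(ii) If $\Gamma_e(F^+)$, viewed as a set of pairs, is not single-valued, then neither is $\Gamma_e(F\cup I_n)$.

This is possible. There are finitely many conditions, and each enumeration uses finitely many oracle elements. For (i), the set $\Gamma_e(F^+)$ is c.e., so if it is density-1 then it contains an element of $Z$ above $l_n$.

Define
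$$B_S=\omega\setminus\bigcup_{n\in S}(Z\cap I_{2n}).$$
Then $B\subseteq B_S$, $B_\emptyset=\omega$, and $B_{S\cup T}=B_S\cap B_T$. By Lemma 1(e), we have $B_S\le_{ug}B\le_{ug}A$, and part 1 holds.

For part 2, if $S\subseteq^*T$ then $B_T\subseteq^*B_S$. So $B_S\le_{ug}B_T$, and hence $B_S\le_{ng}B_T$.

Conversely, suppose that $B_S\le_{ng}B_T$ but $S\setminus T$ is infinite. The constant function 1 on $B_T$ is a generic description of $B_T$. Hence $\Gamma_e(B_T)$ is a density-1 subset of $B_S$ for some $e$. Choose $n\in S\setminus T$ with $2n\ge e$, and put $F=B_T\cap[0,l_{2n})$. Then
$$F\cup I_{2n}\subseteq B_T\subseteq F^+.$$
So $\Gamma_e(F^+)$ is density-1, and by (i), $\Gamma_e(B_T)$ meets $Z\cap I_{2n}$. This set is disjoint from $B_S$, a contradiction.

For part 3, let $S$ be infinite. By part 2, $B_S\not\le_{ng}\omega$, so $B_S$ is not generically computable. Suppose that $\mathcal E(X)\le_{ng}B_S$. Every generic description of $\mathcal E(X)$ enumerates $\chi_X$: to find $X(c)$, wait for a value on some $P_i$ with $i\in R_c$. Hence $\Gamma_e(B_S)=\chi_X$ for some $e$.

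Choose an odd $m\ge e$ and put $F=B_S\cap[0,l_m)$. Then $F\cup I_m\subseteq B_S\subseteq F^+$. The first inclusion and (ii) show that $\Gamma_e(F^+)$ is single-valued. The second shows that it contains $\chi_X$. So $\chi_X=\Gamma_e(F^+)$ is c.e., and $X$ is computable. This proves quasiminimality in the nonuniform structure, and hence in the uniform one.

Finally, if $S$ is infinite and coinfinite, then $0<B_S<B_\omega\le A$ in both structures. So $A$ does not have minimal degree. ∎

## 6. Proof of Theorem C

By Theorem A, we may replace $C$ by a set below it and assume that $C$ is density-1. Since $\gamma(A)<1$, Lemma 1(a) gives a rational $\varepsilon\in(0,1)$ such that
$$\delta(A\triangle Y)>2\varepsilon\quad\text{for every computable }Y.\tag{2}$$

Let $d_j(Y,Y')$ be the fraction of $P_j$ on which $Y$ and $Y'$ differ. Call two sets *$i$-separated* if $d_j(Y,Y')>\varepsilon$ for some $j\ge i$. We use the same term for strings, requiring that both be defined on all of the witnessing $P_j$. Call a class *$i$-narrow* if it does not contain $i+1$ pairwise $i$-separated members.

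**Lemma 3.** *An $i$-narrow $\Pi^0_1$ class contains no coarse description of $A$.*

*Proof.* Suppose that such a class $\mathcal T$ contains a coarse description $Y$ of $A$. Choose pairwise $i$-separated $Y_1,\dots,Y_r\in\mathcal T$ with $r$ as large as possible. By maximality, $Y$ is not $i$-separated from one of them, say $Y_1$.

Choose $\sigma\prec Y_1$ long enough that every extension of $\sigma$ is $i$-separated from each of $Y_2,\dots,Y_r$. Let $\mathcal S$ be the $\Pi^0_1$ class of members of $\mathcal T$ extending $\sigma$. By maximality of $r$, no two members of $\mathcal S$ are $i$-separated.

Write $\mathcal S=\bigcap_s\mathcal S_s$ for a computable decreasing sequence of clopen sets. Given $j\ge i$, search for an $s$ such that $d_j\le\varepsilon$ on all pairs from $\mathcal S_s$. Such an $s$ exists by compactness. On $P_j$, let $Y^*$ copy the leftmost member of $\mathcal S_s$. Below $2^i$, let $Y^*$ be empty.

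Then $Y^*$ is computable, and for all $j\ge i$,
$$d_j(Y^*,Y)\le d_j(Y^*,Y_1)+d_j(Y_1,Y)\le2\varepsilon.$$
Since $d_j(Y,A)\to0$, this contradicts (2). ∎

**The families.** An *$i$-test* is a set of the form
$$Q=\{(n,\sigma):n\in P_i,\ \sigma\in F_n\},$$
where each $F_n$ consists of exactly $i+1$ pairwise $i$-separated strings. Such sets $F_n$ exist: take sufficiently long prefixes of the sets $P_i,\dots,P_{2i}$. Being an $i$-test is decidable.

For each $i$ and each $G\subseteq P_i$, put into $\mathcal L_e$ the first $i$-test $Q$, if there is one, such that
$$W_e\cap Q\cap(G\times2^{<\omega})=\emptyset.\tag{3}$$
These families are uniformly c.e. in $\emptyset'$. Each contains only finitely many $i$-tests for each $i$. Let $\Theta$ be given by Lemma 2.

**A common lower bound.** Define enumeration operators
$$\Lambda_0(f)=\omega\times\operatorname{Inc}(f),\qquad \Lambda_1(g)=g^{-1}(1)\times2^{<\omega}.$$

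Let $f$ be a generic description of $A$. For all sufficiently large $i$, we have $\operatorname{gap}(\operatorname{dom}f,P_j)\le\varepsilon$ for every $j\ge i$. For such $i$, at least one of any two $i$-separated strings lies in $\operatorname{Inc}(f)$. So every $i$-test $Q$ satisfies $\operatorname{gap}(\Lambda_0(f),Q)\le1/(i+1)$.

Let $g$ be a generic description of $C$. Every $i$-test $Q$ satisfies $\operatorname{gap}(\Lambda_1(g),Q)=\operatorname{gap}(g^{-1}(1),P_i)$, which tends to 0.

Thus $\Lambda_0(f)$ and $\Lambda_1(g)$ are large along every $\mathcal L_e$. Put
$$B=\Theta\bigl(\Lambda_0(\chi_A)\cup\Lambda_1(\chi_C)\bigr).$$
This set contains both $\Theta(\Lambda_0(\chi_A))$ and $\Theta(\Lambda_1(\chi_C))$. By Lemmas 2(a) and 1(d), it is density-1, and $B\le_{ug}A$ and $B\le_{ug}C$. If $B$ is not generically computable, it is the required set.

**The remaining case.** Suppose that $B$ is generically computable. We show that $C\le_{ug}A$, so that $C$ itself is the required set.

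By Lemma 2(b), fix $e$ such that $W_e\subseteq\Lambda_0(\chi_A)\cup\Lambda_1(\chi_C)$ and $W_e$ is large along $\mathcal L_e$. Put
$$V_n=\{\sigma:(n,\sigma)\in W_e\},\qquad\mathcal T_n=\mathcal T(V_n).$$
If $n\notin C$, then $V_n\subseteq\operatorname{Inc}(\chi_A)$. Thus
$$n\notin C\ \Longrightarrow\ A\in\mathcal T_n.\tag{4}$$

Let $G_i=\{n\in P_i:\mathcal T_n\text{ is not }i\text{-narrow}\}$. Some $i$-test satisfies (3) with $G=G_i$. Indeed, for $n\in G_i$ let $F_n$ consist of long prefixes of $i+1$ pairwise $i$-separated members of $\mathcal T_n$, and choose the other $F_n$ arbitrarily.

So $\mathcal L_e$ contains an $i$-test $Q$ with $\operatorname{gap}(W_e,Q)\ge|G_i|/2^i$. Tests for different $i$ are distinct, and $W_e$ is large along $\mathcal L_e$. Hence $|G_i|/2^i\to0$, and $D=\bigcup_i(P_i\setminus G_i)$ is density-1.

Now define
$$\Gamma(f)=\{n:\text{no member of }\mathcal T_n\text{ extends }f\}.$$
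By compactness, $n\in\Gamma(f)$ iff the cylinders of finitely many strings from $V_n\cup\operatorname{Inc}(f)$ cover $2^\omega$. So $\Gamma$ is given by an enumeration operator.

If $f$ is a generic description of $A$, then every total $\{0,1\}$-valued extension of $f$ is a coarse description of $A$. By Lemma 3, $\Gamma(f)\supseteq D$. By (4), $\Gamma(\chi_A)\subseteq C$. Lemma 1(d) gives $C\le_{ug}A$. This proves the first assertion of Theorem C.

**The consequences.** By the first assertion, half of a minimal pair, in either structure, bounds no set $A'$ with $\gamma(A')<1$. It remains to check that $\gamma<1$ for the two kinds of sets in question.

Let $X$ be noncomputable and $Y$ computable. Then $\delta(\mathcal E(X)\triangle Y)\ge1/2$. Otherwise the majority value of $Y$ on $P_i$ would equal $\mathcal R(X)(i)$ for almost all $i$, making $X$ computable. So $\gamma(\mathcal E(X))\le3/4$.

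Let $A'$ be weakly 1-random, meaning that it belongs to no null $\Pi^0_1$ class. For computable $Y$ and any $k$, the $\Pi^0_1$ class
$$\{Z:\forall j\ge k\ \ d_j(Z,Y)\le1/4\}$$
is null, since its defining events are independent and each has probability at most $1/2$. So $\delta(A'\triangle Y)\ge1/4$, and $\gamma(A')\le7/8$. ∎

## 7. Proof of Theorem D

### Part 1

For each $k\ge1$, put into $\mathcal L_e$ the first set of $k$ distinct strings of equal length that is disjoint from $W_e$, if there is one. These families are uniformly c.e. in $\emptyset'$. Let $\Theta$ be given by Lemma 2. On oracle $X$, our functional enumerates
$$B^X=\Theta(\operatorname{Inc}(\chi_X)).$$

Each $Q\in\mathcal L_e$ contains at most one prefix of $X$, so $\operatorname{gap}(\operatorname{Inc}(\chi_X),Q)\le1/|Q|$. Also, $\mathcal L_e$ has at most one member of each size. By Lemma 2(a), $B^X$ is density-1.

Suppose that $B^X$ has a c.e. density-1 subset. By Lemma 2(b), there is an $e$ such that $X\in\mathcal T(W_e)$ and $W_e$ is large along $\mathcal L_e$. Every member of $\mathcal L_e$ is disjoint from $W_e$, so $\mathcal L_e$ must be finite. Thus, for some $k$, every set of $k$ distinct strings of equal length meets $W_e$.

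It follows that $\mathcal T(W_e)$ has fewer than $k$ members. Members of a finite $\Pi^0_1$ class are computable, so $X$ is computable. ∎

### Part 2

Suppose that $\Phi$ is such an operator, and put $\Gamma(f)=\{n:\langle n,1\rangle\in\Phi(f)\}$. Whenever $A$ is not generically computable, $\Gamma(f)$ is density-1 for every generic description $f$ of $A$, and $\Gamma(\chi_A)$ has no c.e. density-1 subset.

We first show that $\Gamma(f)$ is density-1 for *every* partial $\{0,1\}$-valued $f$ with density-1 domain. For each partial computable $\varphi_e$ with infinite domain, choose $n_e\ge2^e$ in its domain, with all the $n_e$ distinct. These numbers form a set of density 0. Deleting them from the domain of $f$ gives a generic description $f'$ of some set $A$ with $A(n_e)\ne\varphi_e(n_e)$ for all these $e$. This $A$ is not generically computable, so $\Gamma(f)\supseteq\Gamma(f')$ is density-1.

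The statement "$\operatorname{gap}(W_e,P_i)\le2^{-k}$ for all $i\ge m$" is $\Pi^0_2$. So there are uniformly computable sets $E_{e,k,m}$ that are infinite exactly when it holds. For $S\subseteq\omega$, put
$$D_{e,k}=\bigcup_m\ \bigcup_{i\in E_{e,k,m}}(R_{\langle k,m\rangle}\cap P_i),\qquad Y_{e,S}=\bigcup_{k\in S}D_{e,k}.$$
For fixed $e$, the sets $D_{e,k}$ are pairwise disjoint. The map $(e,S)\mapsto Y_{e,S}$ is a total computable functional. By compactness, $\bigcap_S\Gamma(\chi_{Y_{e,S}})$ is c.e., uniformly in $e$. By the recursion theorem, fix $e$ with
$$W_e=\bigcap_{S\subseteq\omega}\Gamma(\chi_{Y_{e,S}}).$$

We claim that $W_e$ is density-1. If not, there is a $k_0$ such that $E_{e,k,m}$ is finite for all $k\ge k_0$ and all $m$. Then $D=\bigcup_{k\ge k_0}D_{e,k}$ has finite intersection with each $R_c$, so its complement is density-1. The functions $\chi_{Y_{e,S}}$ have at most $2^{k_0}$ distinct restrictions $f$ to $\omega\setminus D$. The set $W_e$ contains the intersection of the corresponding finitely many density-1 sets $\Gamma(f)$. So $W_e$ is density-1 after all, which proves the claim.

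By the claim, for every $k$ some $E_{e,k,m}$ is infinite. So every $D_{e,k}$ has positive upper density. Hence, for $S\ne T$, the sets $Y_{e,S}$ and $Y_{e,T}$ have no common generic description. There are only countably many partial computable functions, so some $Y_{e,S}$ is not generically computable. But $W_e$ is a c.e. density-1 subset of $\Gamma(\chi_{Y_{e,S}})$, a contradiction. ∎

## 8. The third question of Cholak and Igusa

A set $Y$ is *densely computable* if some partial computable function is defined and equal to $\chi_Y$ on a density-1 set. The following answers Question 3 of [CI] affirmatively.

**Proposition E.** *There is a nonempty $\Pi^0_1$ class in which any two members agree on a density-1 set and no member is densely computable.*

*Proof.* For each $c=\langle e,k\rangle$, define a finite or infinite sequence $i_0<i_1<\cdots$ of *active* indices in $R_c$. Start with $i_0=2^c$, and note that $i_0\ge c+1$.

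Given $i_r$, wait for a stage $s\ge i_r$ at which $\varphi_e$ has converged on at least half of $P_{i_r}$. If such a stage appears, call $i_r$ *answered*, and let $H_{i_r}$ consist of the least $2^{i_r-c-1}$ of these inputs. Then let $i_{r+1}$ be the least element of $R_c$ above $s$. The set of active indices is computable, and the set of answered indices is c.e.

Let $\mathcal C$ consist of the sets $Y$ such that, for all $c=\langle e,k\rangle$ and all $i\in R_c$:

- $|Y\cap P_i|\le2^{i-c-1}$;
- if $i$ is not active, then $Y\cap P_i=\emptyset$;
- if $i$ is answered, then $Y\cap P_i=\{n\in H_i:\varphi_e(n)=0\}$.

This is a $\Pi^0_1$ class. It is nonempty because the conditions on each $P_i$ are consistent.

For $i\in R_c$, two members of $\mathcal C$ can differ on $P_i$ only if $i$ is active and unanswered. There is at most one such $i$ for each $c$, and there the two members differ on a fraction at most $2^{-c}$ of $P_i$. By Lemma 1(a), they agree on a density-1 set.

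Finally, suppose that $\varphi_e$ has density-1 domain. For sufficiently large $c=\langle e,k\rangle$, every active index in $R_c$ is answered, so there are infinitely many of them. For each such index $i$, every $Y\in\mathcal C$ disagrees with $\varphi_e$ on all of $H_i$, which is a fraction $2^{-c-1}$ of $P_i$. So $\varphi_e$ does not agree with $\chi_Y$ on a density-1 set. ∎
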